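\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\opt}{\mathsf{Opt}}
\newcommand{\rec}{\mathsf{Rec}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\sse}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Robust and Max-Min Network Design\\ without the Online Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In two-stage robust network design, some edges are bought now. An adversary then picks a set of demands from an
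uncertainty set, and the solution must be completed at inflated prices. For Steiner forest, a constant-factor
approximation was known when the adversary may pick any $k$ demands. For general uncertainty sets, even a matroid or
an explicit list of scenarios, the best guarantee was the online competitive ratio $O(\log n)$.

We remove this factor. For \emph{every} uncertainty set, robust Steiner forest and robust minimum cut reduce with
constant loss to the max-min problem of finding the costliest scenario. We also show that every monotone function
with constant-factor cross-monotone cost shares can be maximized within $O(p+q)$ over a $p$-system and $q$ knapsack
constraints. This gives the first constant-factor approximations for robust Steiner forest with explicit scenarios,
and for robust Steiner tree, Steiner forest and minimum cut under a matroid.

The main step is a structure theorem. Steiner forest demands can be broken into polynomially many tokens so that, up
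to constant factors, every two-stage strategy assigns each token entirely to one stage, and the two stages are priced
separately.
\end{abstract}

\section{Introduction}

Take a graph with edge costs, a collection $U$ of terminal pairs, and a matroid on $U$. For example, the pairs may be
divided among customers, with a limit on the number of connections that each customer can order. Some independent set
$S$ of pairs will have to be connected. Edges bought before $S$ is known have their usual cost, and edges bought
afterwards cost $\lambda$ times as much. If $\Omega$ is the family of possible scenarios, the \emph{robust Steiner
forest} problem asks for a first-stage edge set $F$ minimizing
\[
c(F)+\lambda\cdot\max_{S\in\Omega}\opt(S\mid F),
\]
where $\opt(S\mid F)$ is the least cost of extending $F$ to connect $S$. Finding the worst $S$ for a fixed $F$ is the
\emph{max-min} problem.

Gupta, Nagarajan and Ravi gave two approaches to such problems. The first~\cite{GNRb}, which builds on Feige et
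al.~\cite{FJMM}, handles general uncertainty sets by running an online algorithm. It therefore loses the competitive
ratio, which is $\Theta(\log n)$ for Steiner tree and forest~\cite{IW,BC}. The second~\cite{GNRa} gives constant
factors for Steiner tree, Steiner forest and minimum cut, but only when $\Omega=\binom Uk$. It compares every demand
with a single threshold of about $\opt/k$, and so depends on the demands being interchangeable. This leaves a basic
question. Are the constant factors special to the cardinality model, or is the online factor unnecessary in general?

\subsection{Main Results}

For all three problems we show that the online factor is unnecessary. It enters~\cite{GNRb} in two places, and we
remove it from both. The first is the passage from max-min to robust optimization.

\begin{theorem}\label{thm:reduction}
Consider Steiner forest or undirected minimum cut, with an arbitrary uncertainty set $\Omega$. Suppose that for any
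edge set $F$ we can find $S\in\Omega$ maximizing $\opt(S\mid F)$ within a factor $\rho$. Then the robust problem has an
$O(\rho)$-approximation. The reduction is deterministic and takes polynomial time.
\end{theorem}

For an explicit list of scenarios one can take $\rho=2$, so the approximation factor is constant. This remains true if
every scenario has its own inflation factor. The second place is the max-min problem itself.

\begin{theorem}\label{thm:maxmin}
Let $f$ be a monotone set function with polynomial-time computable, $\beta$-budget-balanced, cross-monotone cost
shares. There is a randomized $O(\beta^3(p+q))$-approximation for maximizing $f$ over the intersection of a $p$-system
and $q$ knapsack constraints.
\end{theorem}

The terms are defined in Section~\ref{sec:maxmin}. Monotone submodular functions have such shares with $\beta=1$. The
Steiner forest cost is not submodular, but has them with $\beta=2$~\cite{KLSZ}.

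\begin{corollary}\label{cor:main}
The robust and max-min versions of Steiner tree, Steiner forest and minimum cut have randomized
$O(p+q)$-approximations when $\Omega$ is given by a $p$-system and $q$ knapsacks.
\end{corollary}

The table compares our ratios for the robust problems with the best earlier ones that we know, which follow
from~\cite{GNRb}. Our constants for Steiner forest are large, and we have not tried to optimize them.

\begin{center}\small
\begin{tabular}{|l|l|c|c|}\hline
{\bf Problem}&{\bf Uncertainty set}&{\bf Previous}&{\bf This paper}\\\hline\hline
Steiner forest&explicit list&$O(\log n)$&$O(1)$\\\hline
Steiner tree, forest&matroid&$O(\log n)$&$O(1)$\\
&$p$-system and $q$ knapsacks&$O(p(q+1)\log n)$&$O(p+q)$\\
&any, given $\rho$-approximate max-min&$O(\rho\log n)$&$O(\rho)$\\\hline
Minimum cut&$p$-system and $q$ knapsacks&$p(q+1)\,\mathrm{polylog}\,n$&$O(p+q)$\\
&any, given $\rho$-approximate max-min&$\rho\,\mathrm{polylog}\,n$&$O(\rho)$\\\hline
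\end{tabular}
\end{center}

Here is the idea behind Theorem~\ref{thm:reduction}. In set cover, the first stage either covers an element or gives it
no help. The two stages can thus be priced separately, and a fractional strategy is rounded by giving each element to
the stage that covers at least half of it~\cite{SS,FJMM}. In Steiner forest, the path serving one pair may alternate
between the stages many times, so a pair cannot be given to one stage.

We replace each terminal $v$ by \emph{tokens} $(v,t)$, one for each power of two $t$ up to the distance from $v$ to its
mate. Informally, the token asks that $v$ be close to a connected subgraph of cost at least $t$. We show that tokens
behave like the elements of a set cover instance. Every first stage determines a set of tokens that it pays for, and
in every scenario the second stage must pay for the remaining tokens. Conversely, any set of tokens can be turned into
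a first stage that is \emph{simultaneously} good for all scenarios. The algorithm then only has to learn a good
two-coloring of the tokens. The perceptron rule does this, with the max-min algorithm supplying counterexamples.

Section~\ref{sec:notation} states the properties we need and gives the learning algorithm.
Section~\ref{sec:cut} verifies them for minimum cut, which is a short example. Section~\ref{sec:forest} treats Steiner
forest, and Section~\ref{sec:maxmin} proves Theorem~\ref{thm:maxmin}.

\subsection{Related Work}

Dhamdhere et al.~\cite{DGRS} introduced robust covering with explicit scenarios and obtained a constant factor for
rooted Steiner tree. Golovin et al.~\cite{GGR} obtained one for minimum cut with one terminal per scenario. The Steiner
tree result uses the fact that the first stage may be taken to be a tree at the root, which has no counterpart for
forests. Haeupler, Hershkowitz and Zuzic~\cite{HHZ} gave polylogarithmic ratios with explicit scenarios for the more
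general group Steiner forest problem. The cardinality model is due to Feige et al.~\cite{FJMM}, and was studied for
network design in~\cite{KKMS,GNRa}. Linhares and Swamy~\cite{LS} reduce distributionally robust problems to max-min
problems, given a rounding procedure that works for all scenarios at once. Several of their Steiner tree cases are left
open, and they do not treat Steiner forest.

Gupta and Kumar~\cite{GK09,GK15} gave constant factors for \emph{stochastic} Steiner forest. These guarantees bound an
average over scenarios. They do not protect against an adversary who sees the first stage.

We use the moat-growing method of~\cite{AKR,GW}. The idea of growing moats for a prescribed, inflated time comes
from~\cite{GKPR}; see also~\cite{KLSZ,GK15}. Our sparsity condition on tokens is analogous to the Carleson packing
conditions used in the study of rectifiable curves (cf.~\cite{Jones}). Lemma~\ref{lem:light} adapts the covering proof
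of the Hardy--Littlewood maximal inequality.

Cross-monotone cost shares were used by Agrawal et al.~\cite{ADSY} to bound correlation gaps. Linhares and
Swamy~\cite{LS} used cost shares for max-min facility location under a cardinality constraint. Our max-min algorithm
combines such shares with online gradient ascent~\cite{Zink}, and with sampling followed by pruning as in contention
resolution~\cite{CVZ}.

\section{Notation and Definitions}\label{sec:notation}

\paragraph{Covering problems.}
We have an undirected graph $G=(V,E)$ with rational edge costs $c$, and a set $U$ of demands. Edges of cost zero can be
bought at the outset, so we assume that the costs are positive. In \emph{Steiner forest}, a demand is a pair of
vertices from one component of $G$, and the chosen edges must connect it. \emph{Steiner tree} is the case where all
pairs share a root. In \emph{minimum cut}, a demand is a vertex, and deleting the chosen edges must separate it from a
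root $r$. A \emph{scenario} is a set $S\sse U$. We write $\opt(S\mid B)$ for the minimum of $c(A)$ over edge sets $A$
such that $A\cup B$ satisfies $S$. The set of edges leaving $W\sse V$ is $\partial W$.

\paragraph{Two-stage problems.}
It costs nothing to allow a more general adversary. Let $\cP$ be a family of nonnegative weight functions on
scenarios. Define the \emph{recourse cost} of a first stage $B$, and the optimal value, by
\[
\rec(B):=\sup_{\mu\in\cP}\sum_S\mu(S)\,\opt(S\mid B),\qquad \opt:=\min_{B\sse E}\big(c(B)+\rec(B)\big).
\]
The robust problem is the case where each $\mu$ puts weight $\lambda$ on one scenario of $\Omega$. Our task is to
choose the first stage. Once the scenario is known, we complete the solution by a minimum cut computation or by the
2-approximation for Steiner forest~\cite{AKR,GW}.

\paragraph{Max-min oracles.}
A \emph{$\rho$-oracle} takes $F\sse E$ and returns some $\mu\in\cP$, as a list of polynomial size, with
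$\sum_S\mu(S)\opt(S\mid F)\ge\rec(F)/\rho$. For the robust problem, this is a $\rho$-approximation for the max-min
problem in which the edges of $F$ are free.

\subsection{The Abstract Properties We Need}

\begin{definition}\label{def:split}
An \emph{$(a_1,a_2,b_1,b_2)$-splitting} of an instance consists of a polynomial-size set $X$ of \emph{tokens}, a set
$X(S)\sse X$ for every scenario $S$, and a family of vectors in $\R_+^X$ called \emph{certificates}, with the
following properties.
\begin{itemize}
\item[A.] For every $B\sse E$ there is $H^*\sse X$ such that, for all certificates $y$ and all scenarios $S$,
\[
y(H^*)\le a_1\,c(B)\qquad\text{and}\qquad y(X(S)\sm H^*)\le a_2\,\opt(S\mid B).
\]
\item[B.] Given $H\sse X$, we can compute in polynomial time
\begin{itemize}
\item[(i)] a set $F_H\sse E$ and a certificate $y$ supported on $H$, with $c(F_H)\le b_1\,y(X)$; and
\item[(ii)] for any given scenario $S$, a certificate $y^S$ supported on $X(S)\sm H$, with
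$\opt(S\mid F_H)\le b_2\,y^S(X)$.
\end{itemize}
\end{itemize}
\end{definition}

The definition does not mention the uncertainty set, and $H^*$ need not be efficiently computable.

\subsection{From a Splitting to an Algorithm}

We guess bounds $\Phi$ and $T$ on the costs of the two stages. If a set $H$ gives an expensive solution, Property~B
supplies a large certificate. By Property~A, most of its weight lies on tokens where $H$ and $H^*$ disagree.

\begin{algorithm}[ht]
\caption{Learning the first-stage tokens}\label{alg:learn}
\begin{algorithmic}[1]
\STATE \textbf{input:} bounds $\Phi,T>0$. \textbf{let} $\theta\gets0\in\R^X$.
\FOR{$4|X|+1$ iterations}
\STATE \textbf{let} $H\gets\{a\in X:\theta_a>0\}$, and compute $F_H$ and $y$ by Property~B(i).
\STATE call the oracle on $F_H$ to get $\mu$, and \textbf{let} $z\gets\sum_S\mu(S)\,y^S$, using Property~B(ii).
\STATE \textbf{if} $y(X)>4a_1\Phi$ \textbf{then} $\theta\gets\theta-y/y(X)$
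\STATE \textbf{else if} $z(X)>4a_2T$ \textbf{then} $\theta\gets\theta+z/z(X)$
\STATE \textbf{else output} $F_H$ and stop.
\ENDFOR
\STATE report failure.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:learn}
Any output $F$ of Algorithm~\ref{alg:learn} has $c(F)\le4a_1b_1\Phi$ and $\rec(F)\le4a_2b_2\rho T$. The algorithm does
not fail if some $B\sse E$ has $c(B)\le\Phi$ and $\rec(B)\le T$.
\end{lemma}
\begin{proof}
The first statement follows from $c(F_H)\le b_1y(X)$ and
$\rec(F_H)\le\rho\sum_S\mu(S)\opt(S\mid F_H)\le\rho b_2z(X)$.

For the second we use the perceptron argument~\cite{Nov}. Let $H^*$ be given by Property~A for the set $B$. Let
$\sigma\in\R^X$ be $+1$ on $H^*$ and $-1$ elsewhere. In each iteration,
\[
y(H^*)\le a_1\Phi\qquad\text{and}\qquad z(X\sm H^*)=\sum_S\mu(S)\,y^S(X(S)\sm H^*)\le a_2T.
\]
Hence the vector $u$ added to $\theta$, in either line, has $\ip u\sigma\ge\frac34-\frac14=\frac12$. It also has
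$\|u\|_2\le1$. Finally $\ip u\theta\le0$, because $y$ is supported on $H$ and $z$ on $X\sm H$. After $k$ updates we
therefore have $\|\theta\|_2^2\le k$ and $k/2\le\ip\theta\sigma\le\sqrt{k|X|}$. Thus $k\le4|X|$.
\end{proof}

\begin{theorem}\label{thm:general}
Given a splitting with constant parameters and a $\rho$-oracle, we can find in polynomial time a set $F$ with
$c(F)+\rec(F)\le O(\rho)\cdot\opt$.
\end{theorem}
\begin{proof}
One oracle call detects whether $\rec(\emptyset)=0$, in which case we output $\emptyset$. Otherwise we run
Algorithm~\ref{alg:learn} with $\Phi=T=c(E)/2^j$ for $j=0,1,\dots$ until it first fails, and return the last output.
The first run succeeds, because $\rec(E)=0$. A failure implies $\opt>T$, so the last successful run has $T<2\,\opt$.
Lemma~\ref{lem:learn} now gives the ratio. A success implies $\opt\le O(\rho)T$, and
$\opt\ge\min\{\min_ec_e,\rec(\emptyset)\}$, so the number of runs is polynomial.
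\end{proof}

Theorem~\ref{thm:reduction} follows from Theorem~\ref{thm:general} and the splittings in Theorems~\ref{thm:cut}
and~\ref{thm:forest} below.

\section{Robust Minimum Cut}\label{sec:cut}

Here the demands themselves serve as tokens. The exchange argument is in the spirit of~\cite{DGRS,GGR}.

\begin{theorem}\label{thm:cut}
Undirected minimum cut has a $(3,2,1,1)$-splitting.
\end{theorem}
\begin{proof}
Let $X=V\sm\{r\}$ and $X(S)=S$. A vector $y$ is a certificate if all vertices $v$ can simultaneously send $y_v$ units
of flow to $r$ under the capacities $c$. Thus $y(W)\le c(\partial W)$ for every $W\sse X$.

For Property~B, let $F_H$ be a minimum cut between $H$ and $r$. Let $y$ and $y^S$ come from maximum flows in $G$ to $r$,
from $H$ and from $S\sm H$ respectively. Both bounds follow from the max-flow min-cut theorem.

For Property~A, let $c'$ agree with $c$ outside $B$ and vanish on $B$. Put
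$\deg(W)=\sum_{v\in W}c(B\cap\partial\{v\})$. Choose $H^*\sse X$ to maximize $\deg(H^*)-c'(\partial H^*)$. Comparison
with the empty set gives $c'(\partial H^*)\le\deg(H^*)\le2c(B)$. Hence $y(H^*)\le c(\partial H^*)\le3c(B)$.

Given $S$, choose $D$ with $S\sse D\sse X$ and $c'(\partial D)=\opt(S\mid B)$, and let $W=D\sm H^*$. Let $m_1$ be the
$c'$-capacity between $W$ and $H^*$, and $m_2$ that between $W$ and $V\sm(D\cup H^*)$. Then $m_2\le c'(\partial D)$.
Adding $W$ to $H^*$ does not improve the objective, so $\deg(W)\le m_2-m_1$. Therefore
\[
y(S\sm H^*)\le c(\partial W)\le\deg(W)+m_1+m_2\le2m_2\le2\,\opt(S\mid B).\qedhere
\]
\end{proof}

\section{Robust Steiner Forest}\label{sec:forest}

Scale the costs so that every edge costs more than $16$. Let $d$ be the shortest-path distance, and let $d_F$ be the
distance when the edges of $F$ are free. A \emph{scale} is a number $t\in\{1,2,4,\dots\}$ with $t\le c(E)$. The set $X$
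of tokens consists of all pairs $(v,t)$ of a vertex and a scale. For a scenario $S$, let
\[
X(S):=\{(v,t)\in X:\ \text{some pair }\{v,v'\}\in S\text{ has }d(v,v')\ge t\}.
\]
For $N\sse X$, write $N_t=\{v:(v,t)\in N\}$ and $\wt(N)=\sum_tt\,|N_t|$.

\begin{definition}
A set $N\sse X$ is \emph{sparse} if for every connected subgraph $K$ of $G$ and every $\ell\ge0$,
\begin{equation}\label{eq:sparse}
\sum_{t\le\ell}t\cdot|N_t\cap V(K)|\ \le\ c(K)+2\ell.
\end{equation}
\end{definition}

Subsets of sparse sets are sparse. Each sparse set $N$ gives one certificate, which has value $t$ on each $(v,t)\in N$
and zero elsewhere.

\begin{theorem}[Splitting Theorem]\label{thm:forest}
These tokens and certificates form a $(6,676,584,160)$-splitting of Steiner forest.
\end{theorem}

Lemmas~\ref{lem:heavy} and~\ref{lem:light} prove Property~A. Lemmas~\ref{lem:first} and~\ref{lem:second} prove
Property~B.

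\subsection{Property A: The Tokens That a First Stage Pays For}

Fix $B\sse E$. Call $(v,t)$ \emph{heavy} if some connected subgraph $K$ containing $v$ has
\[
c(K)\ge t\qquad\text{and}\qquad c(K\sm B)\le t/6.
\]
Call it \emph{light} otherwise. Let $H^*$ be the set of heavy tokens.

\begin{lemma}\label{lem:heavy}
Every sparse set $N$ of heavy tokens has $\wt(N)\le6\,c(B)$.
\end{lemma}
\begin{proof}
Choose a subgraph witnessing heaviness for each token of $N$, and let $J$ be their union. Then
$c(J)\le c(B)+\wt(N)/6$. For every $(v,t)\in N$, the component of $J$ containing $v$ costs at least $t$.
Apply~\eqref{eq:sparse} to each component $K$ of $J$ with $\ell=c(K)$. Summing gives
$\wt(N)\le3c(J)\le3c(B)+\wt(N)/2$.
\end{proof}

A light token of $X(S)$ forces the second stage to buy edges near it. The same edge may serve tokens at many scales,
and the next proof uses sparsity to limit this reuse.

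\begin{lemma}\label{lem:light}
Every sparse set $N\sse X(S)$ of light tokens has $\wt(N)\le676\,\opt(S\mid B)$.
\end{lemma}
\begin{proof}
Let $A\sse E\sm B$ be an optimal augmentation for $S$, and take a spanning tree of each component of $(V,A\cup B)$.
Fix one such tree $Q$. It suffices to bound the weight of the tokens of $N$ on $Q$ by $676\,c(Q\cap A)$.

View an Euler tour of $Q$ as a cyclic sequence of \emph{steps}, two for each edge. For a set $I$ of steps, let $|I|$ be
its total cost, and let $\alpha(I)$ be the cost of its steps along edges of $A$.

Consider a token $a=(v,t)\in N$ on $Q$. The tree connects $v$ to a mate at distance at least $t$, so $c(Q)\ge t$. Since
$a$ is light, $c(Q\cap A)>t/6$. Start at a visit to $v$, and let $I_a$ be the shortest forward arc of the tour with
$\alpha(I_a)>t/6$. Its last step is along $A$. The preceding steps trace a connected subgraph $K\ni v$ with
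$c(K\sm B)\le t/6$. Lightness gives $c(K)<t$, so these steps cost less than $2t$. Consequently
\[
t\le6|I_a|\qquad\text{and}\qquad|I_a|\le2t+\alpha(I_a)\le13\,\alpha(I_a).
\]

Let $I$ be the union of the arcs $I_a$. Among any three arcs through a common step, one lies in the union of the other
two. So a minimal subfamily with union $I$ covers each step at most twice. It follows that
$|I|\le26\,\alpha(I)\le52\,c(Q\cap A)$.

Now let $L$ be a maximal arc of $I$, possibly the whole tour. It traces a connected subgraph of cost at most $|L|$.
Every token $a$ with $I_a\sse L$ lies on this subgraph and has scale at most $6|L|$. By~\eqref{eq:sparse}, these tokens
weigh at most $13|L|$. Summing over $L$ gives the bound $13|I|\le676\,c(Q\cap A)$.
\end{proof}

\subsection{Sparse Nets}

We use the following form of \emph{moat growing}~\cite{AKR,GW}. We maintain a forest $\cT$, initially without edges,
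whose components are called \emph{clusters}. At each time some rule declares certain clusters \emph{active}. Each edge
$e$ has a \emph{load}, initially zero, which grows at a rate equal to the number of active clusters $C$ with
$e\in\partial C$. When the load of an edge between two different clusters reaches its cost, the edge is added to $\cT$.
Simultaneous additions are made one at a time, and the clusters at time $\tau$ are those present after all additions at
that time. Loads never exceed costs.

Let $Y$ be the integral over time of the number of active clusters. For a set $Z$ of vertex pairs that are connected in
the final forest, let $\cT[Z]$ be the union of their paths in $\cT$. The following is the standard degree count.

\begin{claim}\label{cl:prune}
Let $m(\tau)$ be the number of inactive clusters at time $\tau$ that contain exactly one end of some pair of $Z$. Then
$\cT[Z]$ costs at most $2Y+\int m(\tau)\,d\tau$.
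\end{claim}
\begin{proof}
The cost of $\cT[Z]$ equals its final load. Contract the clusters at time $\tau$. They are subtrees of $\cT$, so
$\cT[Z]$ becomes a forest, and its load grows at a rate equal to the sum of the degrees of the active nodes. The
non-isolated nodes have average degree at most two. So this sum is at most twice the number of active nodes plus the
number of inactive leaves. The boundary of a leaf is crossed exactly once by the path of some pair. Hence there are at
most $m(\tau)$ inactive leaves.
\end{proof}

The next lemma thins any set of tokens to a sparse set that represents it at every scale.

\begin{lemma}[Net Lemma]\label{lem:net}
Given $H\sse X$, we can compute in polynomial time a sparse set $N\sse H$ and a set $F\sse E$ such that
$c(F)\le8\,\wt(N)$, and $d_F(v,N_t)\le16t$ for every $(v,t)\in H$.
\end{lemma}
\begin{proof}
Grow moats in phases, one for each scale, in increasing order. Phase $t$ lasts $2t$ time units, so it ends before time
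$4t$. At its start, give each edge a length equal to its cost minus its load, and let $\bar d$ be the resulting
distance. Choose $N_t$ to be a maximal subset of $H_t$ with pairwise $\bar d$-distances at least $2t$. During the phase,
the active clusters are those that meet $N_t$. Thus $Y\le2\,\wt(N)$. We need two facts about phase $t$.

\emph{(a) At its end, every $v\in H_t$ shares a cluster with some vertex $\pi(v,t)\in N_t$.}
Let $\psi(v)$ be the time that $v$ spends in active clusters during the phase. An edge $uv$ gains load at least
$|\psi(u)-\psi(v)|$, so $\psi$ is 1-Lipschitz with respect to $\bar d$. We have $\psi=2t$ on $N_t$, and
$\bar d(v,N_t)<2t$ for $v\in H_t$ by maximality. Hence $\psi(v)>0$.

\emph{(b) During its first $t$ time units, the vertices of $N_t$ lie in distinct clusters.}
This holds at the start, since clusters have $\bar d$-diameter zero. Consider the first edge addition that joins two
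vertices $u,u'\in N_t$, and say that it happens $s$ time units into the phase. Let $P$ be the $u$--$u'$ path in $\cT$.
It lies within the two clusters being joined. So every earlier active cluster of this phase that meets $P$ contains $u$
or $u'$. Such a cluster is a subtree of $\cT$, so it has just one edge of $P$ on its boundary. Thus $P$ has gained load
at most $2s$ in this phase. Its load now equals its cost, so $2t\le\bar d(u,u')\le2s$.

To prove sparsity, fix $K$ and $\ell$. If $|N_t\cap V(K)|\ge2$, then by (b) the edges of $K$ gain load at least
$t\,|N_t\cap V(K)|$ in phase $t$. Such scales therefore contribute at most $c(K)$ to~\eqref{eq:sparse}. The other scales
contribute at most $\sum_{t\le\ell}t\le2\ell$.

To construct $F$, start with $Z=\emptyset$ and examine the tokens $(v,t)\in H$ in any order. Add the pair
$\{v,\pi(v,t)\}$ to $Z$ if the part of its $\cT$-path outside the current $\cT[Z]$ costs more than $16t$. Let $F$ be the
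final $\cT[Z]$. The distance bound is immediate.

Let $\Sigma$ be the sum of the scales of the tokens whose pairs were added. Then $c(F)\ge16\Sigma$. A pair added for
scale $t$ contributes at most two to $m(\tau)$, and by (a) it contributes nothing after time $4t$.
Claim~\ref{cl:prune} gives $c(F)\le2Y+8\Sigma\le4\,\wt(N)+c(F)/2$, as required.
\end{proof}

\subsection{Property B: The First Stage}

The first stage consists of the edges from the Net Lemma, followed by a second round of moat growing that joins net
points which are close relative to their scales.

\begin{algorithm}[ht]
\caption{First stage for Steiner forest}\label{alg:first}
\begin{algorithmic}[1]
\STATE \textbf{input:} a set $H\sse X$. \textbf{let} $\gamma\gets288$.
\STATE apply Lemma~\ref{lem:net} to $H$, obtaining $N$ and $F_1$. Call the vertices of $\bigcup_tN_t$ \emph{centers}.
\STATE grow moats afresh, with the edges of $F_1$ at cost zero. A cluster is active at time $\tau$ if it meets $N_t$ for
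some $t$ with $\gamma t>\tau$. Let $\cT$ be the resulting forest.
\STATE for each center $u$, \textbf{let} $D(u)$ be the first time at which its cluster is inactive.
\STATE put centers $u,u'$ in the same \emph{class} if $D(u)=D(u')$ and they share a cluster at that time.
\STATE \textbf{output} $N$ and $F_H:=F_1\cup\cT[Z]$, where $Z$ consists of all pairs within a class.
\end{algorithmic}
\end{algorithm}

Write $D_Q$ for the common value of $D$ on a class $Q$. Note that $D(u)\ge\gamma t$ for $u\in N_t$. We also have the
following fact.
\begin{itemize}
\item[$(*)$] If centers $u,u'$ share a cluster at a time $\tau\le\min\{D(u),D(u')\}$, then they are in the same class.
\end{itemize}
Indeed, both of their clusters are active before time $\tau$, and the clusters coincide from then on.

\begin{lemma}[Property B(i)]\label{lem:first}
$c(F_H)\le584\,\wt(N)$.
\end{lemma}
\begin{proof}
The second round has $Y\le\gamma\,\wt(N)$. If a center $u$ is in an inactive cluster at time $\tau$, then
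$\tau\ge D(u)$, so that cluster contains the whole class of $u$. Thus $m(\tau)=0$ in Claim~\ref{cl:prune}, and
$c(F_H)\le c(F_1)+2Y\le(8+2\gamma)\,\wt(N)$.
\end{proof}

The moats keep different classes far apart. We need this separation to survive the purchase of further edges, except
at classes that those edges can pay for. For $A\sse E$, let $d'_A$ be the distance obtained by making the edges of
$F_1\cup A$ free and adding a link of length zero between every two vertices of the same class.

\begin{lemma}[Stable Separation]\label{lem:stable}
For every $A\sse E$, the classes can be divided into \emph{damaged} and \emph{intact} ones so that
\begin{itemize}
\item[(a)] the sum of $D_Q$ over the damaged classes is at most $2c(A)$; and
\item[(b)] any two distinct intact classes satisfy $d'_A(Q,Q')\ge\frac12\min\{D_Q,D_{Q'}\}$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\varphi_Q(v)$ be the amount of time in $[0,D_Q)$ during which the cluster of $v$ meets $Q$. Then $\varphi_Q=D_Q$ on
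$Q$. Consider another class $Q'$. If $D_{Q'}\ge D_Q$, then $\varphi_Q=0$ on $Q'$ by $(*)$. If $D_{Q'}<D_Q$, then no
cluster meets both classes up to time $D_{Q'}$, and from then on $Q'$ lies in a single cluster. So $\varphi_Q$ is
constant on every class.

For an edge $e=uv$, put $\Delta_Q(e)=|\varphi_Q(u)-\varphi_Q(v)|$. A time $\tau<D_Q$ contributes to this difference
only if exactly one of the clusters of $u$ and $v$ meets $Q$. That cluster is then active and has $e$ on its boundary.
By $(*)$, it meets no other class $Q'$ with $D_{Q'}>\tau$. Hence $\sum_Q\Delta_Q(e)$ is at most the load of $e$. In
particular it is at most $c_e$, and it is zero for $e\in F_1$.

Call $Q$ damaged if $\sum_{e\in A}\Delta_Q(e)\ge D_Q/2$. Summing over these classes proves (a). For (b), suppose
$D_Q\le D_{Q'}$, and take a simple $d'_A$-shortest path from $Q$ to $Q'$. Along it, $\varphi_Q$ falls from $D_Q$ to
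zero. It does not change across links or edges of $F_1$, and it changes by less than $D_Q/2$ in total across edges of
$A$. So the remaining edges cost at least $D_Q/2$.
\end{proof}

\subsection{Property B: The Second Stage}

Given a scenario $S$, apply Lemma~\ref{lem:net} to $X(S)\sm H$ in the original graph $G$. This gives a sparse set $M$ and
an edge set $A$ with $c(A)\le8\,\wt(M)$. The certificate $y^S$ is the one defined by $M$.

\begin{lemma}[Property B(ii)]\label{lem:second}
$\opt(S\mid F_H)\le160\,\wt(M)$.
\end{lemma}
\begin{proof}
Buy $A$, write $d'=d'_A$, and apply Lemma~\ref{lem:stable}. Since $F_H$ connects each class, any two vertices $u,v$ can
now be joined at an additional cost of at most $d'(u,v)$.

We define two kinds of \emph{hubs}. Each class $Q$ is a hub of \emph{size} $D_Q$. Each token $(u,t)\in M$ is a hub of
size $\gamma t$, located at $u$. Every hub is a single point with respect to $d'$. Two distinct hubs are
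\emph{neighbors} if their $d'$-distance is at most one sixth of the smaller of their sizes.

\emph{It suffices to connect each component of the neighbor graph.}
Every token $(v,t)\in X(S)$ has a hub $h(v,t)$ of size at least $\gamma t$ within $d'$-distance $16t$ of $v$. This
follows from the Net Lemma for $H$ if $(v,t)\in H$, and from the Net Lemma for $X(S)\sm H$ otherwise. Take
$\{v,v'\}\in S$ with $v\ne v'$, and let $t^*$ be the scale with $t^*\le d(v,v')<2t^*$. Consider the sequence
\[
h(v,1),\ h(v,2),\ \dots,\ h(v,t^*),\ h(v',t^*),\ \dots,\ h(v',2),\ h(v',1).
\]
The hubs for scales $t$ and $2t$ of the same vertex are within distance $48t=\gamma t/6$. The two middle hubs are within
distance $34t^*\le\gamma t^*/6$. So consecutive hubs are equal or are neighbors. Moreover, $v$ is within distance $16$
of $h(v,1)$. Every edge that is not free costs more than $16$, so this distance is zero. The same holds for $v'$.

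\emph{The components can be connected cheaply.}
Call the tokens of $M$ and the damaged classes \emph{paying} hubs. Their total size is
\[
W\le\gamma\,\wt(M)+2c(A)\le304\,\wt(M).
\]
By Lemma~\ref{lem:stable}(b), no two intact classes are neighbors. It is therefore enough to buy the following
connections.

First, take a maximal spanning forest of the neighbor graph restricted to the paying hubs. Root its trees and charge
each edge to its child endpoint. The total length is at most $W/6$.

Second, join each paying hub $h$ to all of its intact neighbors $Q_1,\dots,Q_k$. Number them so that their distances
from $h$ satisfy $r_1\le\dots\le r_k$. Since $D_{Q_i}\ge6r_i$, Lemma~\ref{lem:stable}(b) gives
\[
r_i+r_{i+1}\ \ge\ d'(Q_i,Q_{i+1})\ \ge\ \tfrac12\min\{D_{Q_i},D_{Q_{i+1}}\}\ \ge\ 3r_i.
\]
So $r_{i+1}\ge2r_i$, and $\sum_ir_i\le2r_k$, which is at most a third of the size of $h$. These connections have total
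length at most $W/3$.

Altogether we spend at most $c(A)+W/2\le(8+152)\,\wt(M)$.
\end{proof}

This completes the proofs of Theorems~\ref{thm:forest} and~\ref{thm:reduction}.

\subsection{Consequences}

\begin{corollary}
Two-stage Steiner forest and minimum cut have deterministic $O(1)$-approximations whenever the scenarios are listed
explicitly and nonnegative linear functions can be maximized over $\cP$ in polynomial time.
\end{corollary}
\begin{proof}
Approximate each $\opt(S\mid F)$ within a factor two, and maximize the resulting linear function over $\cP$. This is a
2-oracle, so Theorem~\ref{thm:general} applies.
\end{proof}

This covers robust problems with scenario-dependent inflation, and distributionally robust problems over a polytope of
distributions. It also contains the stochastic problem of~\cite{GK09} with listed scenarios. The splitting further shows
that hiding a random first stage from the adversary gains only a constant factor.

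\begin{corollary}
For Steiner forest and minimum cut, and any random edge set $B$, there is a fixed set $F$ with
$c(F)\le O(1)\cdot\E[c(B)]$ and $\opt(S\mid F)\le O(1)\cdot\E[\opt(S\mid B)]$ for all scenarios $S$.
\end{corollary}
\begin{proof}
Property~A gives a random set $H^*$. Let $H$ consist of the tokens that lie in $H^*$ with probability at least $1/2$,
and take $F=F_H$. The certificates of Property~B satisfy $y(X)\le2\,\E[y(H^*)]\le2a_1\E[c(B)]$ and
$y^S(X)\le2\,\E[y^S(X(S)\sm H^*)]\le2a_2\E[\opt(S\mid B)]$.
\end{proof}

\section{Max-Min Problems under $p$-Systems and Knapsacks}\label{sec:maxmin}

Let $f:2^U\to\R_+$ be monotone, and in this section let $n=|U|$. \emph{Cost shares} are numbers $\xi(i,S)\ge0$ for
$i\in S\sse U$. Put $\xi(S)=\sum_{i\in S}\xi(i,S)$. The shares are \emph{cross-monotone} if $\xi(i,S)\ge\xi(i,S')$
whenever $i\in S\sse S'$. They are \emph{$\beta$-budget-balanced}, for $\beta\ge1$, if
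$f(S)/\beta\le\xi(S)\le f(S)$ for all $S$.

A downward-closed family $\cI\sse2^U$ of \emph{independent} sets is a \emph{$p$-system} if, within every subset of $U$,
the sizes of the maximal independent sets differ by a factor of at most $p$. An intersection of $p$ matroids is an
example. We access $\cI$ by a membership oracle. The family $\Omega$ consists of the independent sets that also satisfy
$q\ge0$ knapsack constraints.

Discard every element that is infeasible on its own. Scale the knapsack capacities to one, and let $s_i\in[0,1]$ be the
largest size of $i$ in any knapsack ($s_i=0$ if $q=0$). Every $S\in\Omega$ has $s(S)\le q$, and every $S\in\cI$ with
$s(S)\le1$ lies in $\Omega$. Let $O\in\Omega$ maximize $f$. Its indicator vector $\chi_O$ lies in
\[
P:=\{x\in[0,1]^U:\ip sx\le q\}.
\]
Let $\xi_{\max}=\max_i\xi(i,\{i\})$. This bounds every share, and $\xi_{\max}\le f(O)$. We assume $\xi_{\max}>0$, since
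otherwise $f$ vanishes.

Algorithm~\ref{alg:maxmin} learns a sampling distribution. Each round draws two samples. The first sets a price for
every element, and the second is pruned greedily according to these prices. The sampling probabilities then move
towards the expensive elements that the greedy step could have accepted.

\begin{algorithm}[ht]
\caption{Maximizing a function with cross-monotone cost shares}\label{alg:maxmin}
\begin{algorithmic}[1]
\STATE \textbf{let} $\kappa\gets6\beta$, \ $\delta\gets1/(1+\kappa(p+q))$, \ $k\gets\lceil2\beta\kappa n\rceil$, \
$\eta\gets1/(k\kappa\xi_{\max})$, \ and $x\gets0$.
\FOR{$k^2$ rounds}
\STATE draw sets $R$ and $R'$, putting each $i$ in each set independently with probability $\delta x_i$.
\STATE \textbf{let} $w_i\gets\xi(i,R\cup\{i\})$ for all $i\in U$, and $I\gets\emptyset$.
\STATE scan \emph{all} $i\in U$ by nonincreasing $w_i$, breaking ties by index. If $I\cup\{i\}\notin\cI$, call $i$
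\emph{blocked} and set $b_i\gets1$. Otherwise set $b_i\gets0$, and add $i$ to $I$ if $i\in R'$.
\STATE \textbf{let} $J\gets\{i\in I:s(R'\sm\{i\})\le1\}$.
\STATE if $J\ne\emptyset$, pick any $j\in J$ and record $\{j\}$ and $J\sm\{j\}$ as candidates.
\STATE \textbf{let} $g_i\gets w_i(1-\kappa b_i)$, and replace $x$ by the Euclidean projection of $x+\eta g$ onto $P$.
\ENDFOR
\STATE \textbf{output} the candidate $S$ with the largest $\xi(S)$, or $\emptyset$ if there is none.
\end{algorithmic}
\end{algorithm}

Both candidates of a round lie in $\Omega$, because $s(J\sm\{j\})\le s(R'\sm\{j\})\le1$. By cross-monotonicity, one of
them has total share at least $\xi(J)/2$.

Fix a round and condition on its initial vector $x$. Put $\Gamma=\E[\xi(R)]$ and $L=\E[w(R'\sm I)]$. The price $w_i$ is
independent of the event $i\in R$, and the pair $(w_i,b_i)$ is independent of the event $i\in R'$. Hence
\begin{equation}\label{eq:round}
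\Gamma=\delta\,\E\ip xw=\E[w(R')],\qquad L=\delta\sum_ix_i\,\E[w_ib_i],\qquad\delta\,\E\ip xg=\Gamma-\kappa L.
\end{equation}

\begin{claim}\label{cl:opt}
$\delta\,\E\ip{\chi_O}g\ge\delta f(O)/\beta-\Gamma$.
\end{claim}
\begin{proof}
Monotonicity and the two properties of the shares give $f(O)/\beta\le\xi(O\cup R)\le\xi(R)+w(O)$.

For $z>0$, let $I_z$ be the elements of $I$ of price at least $z$, and let $O_z$ be the blocked elements of $O$ of price
at least $z$. Each element of $O_z$ was blocked by a subset of $I_z$. So $I_z$ is a maximal independent subset of
$I_z\cup O_z$. As $O_z$ is independent, $|O_z|\le p|I_z|$. Integrating over $z$ gives
$\sum_{i\in O}w_ib_i\le p\,w(I)\le p\,w(R')$.

Together these show $\E\ip{\chi_O}g\ge f(O)/\beta-(1+\kappa p)\Gamma$. Finally, $\delta(1+\kappa p)\le1$.
\end{proof}

\begin{claim}\label{cl:value}
$\kappa\,\E[\xi(J)]\ge2\Gamma-\kappa L$.
\end{claim}
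\begin{proof}
Every $i\in R'$ has $\xi(i,R\cup R')\le w_i$. Therefore
\[
\xi(J)\ \ge\ \sum_{i\in J}\xi(i,R\cup R')\ \ge\ \sum_{i\in R'}\xi(i,R\cup R')-w(R'\sm I)-w(I\sm J).
\]
By the symmetry of $R$ and $R'$, the sum over $R'$ has expectation at least
\[
\tfrac12\,\E[\xi(R\cup R')]\ \ge\ \frac{\E[f(R)]}{2\beta}\ \ge\ \frac{3\Gamma}\kappa.
\]
The event $s(R'\sm\{i\})>1$ has probability at most $\delta q\le1/\kappa$ by Markov's inequality. This event, the event
$i\in R'$, and the price $w_i$ are mutually independent. So $\E[w(I\sm J)]\le\Gamma/\kappa$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:maxmin}]
By Claim~\ref{cl:value}, equation~\eqref{eq:round} and Claim~\ref{cl:opt}, every round satisfies
\begin{equation}\label{eq:progress}
\kappa\,\E[\xi(J)]\ \ge\ \Gamma+\delta\,\E\ip xg\ \ge\ \delta\big(f(O)/\beta-\E\ip{\chi_O-x}g\big).
\end{equation}
We bound the last term as in~\cite{Zink}. Let $x'$ be the updated vector. Projection onto $P$ does not increase the
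distance to $\chi_O$, so
\[
2\eta\ip{\chi_O-x}g\ \le\ \|\chi_O-x\|_2^2-\|\chi_O-x'\|_2^2+\eta^2\|g\|_2^2.
\]
Sum over the rounds, using $\|\chi_O\|_2^2\le n$ and $\|g\|_2^2\le n\kappa^2\xi_{\max}^2$. For every outcome, the average
of $\ip{\chi_O-x}g$ over the rounds is then at most $n\kappa\xi_{\max}/k\le f(O)/(2\beta)$.
Averaging~\eqref{eq:progress} shows that the output $S$ satisfies
\[
\E[f(S)]\ \ge\ \E[\xi(S)]\ \ge\ \frac{\delta f(O)}{4\beta\kappa}\ =\ \frac{f(O)}{\rho_0},
\qquad\text{where }\rho_0:=24\beta^2\big(1+6\beta(p+q)\big).
\]
We always have $\xi(S)\le f(O)$. So $\xi(S)\ge f(O)/(2\rho_0)$ with probability at least $1/(2\rho_0)$. Repeating the
algorithm polynomially many times, and keeping the largest $\xi(S)$, makes the failure probability exponentially small.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Fix $F\sse E$ and let $f(S)=\opt(S\mid F)$. For Steiner tree and forest, $f$ is the Steiner forest cost in the contracted
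graph $G/F$. K\"onemann, Leonardi, Sch\"afer and van Zwam~\cite{KLSZ} give polynomial-time cross-monotone shares for
the terminal pairs with $f(S)/2\le\xi(S)\le f(S)$.

For minimum cut, $f$ is monotone and submodular. Fix an order on $U$, and let $\xi(i,S)$ be the marginal value of $i$
with respect to the earlier elements of $S$. These shares are cross-monotone and sum to $f(S)$.

In both cases Theorem~\ref{thm:maxmin} gives an $O(p+q)$-oracle. With high probability it succeeds on all the calls
made by the reduction of Theorem~\ref{thm:reduction}.
\end{proof}

\paragraph{The dependence on $p$.}
On a star with unit costs, rooted at its center, the Steiner tree cost of a set $S$ of leaves is $|S|$. Max-min Steiner
tree over $p$ matroids thus contains $p$-dimensional matching, which is NP-hard to approximate within
$\Omega(p/\log p)$~\cite{HSS}. So the linear dependence on $p$ is nearly optimal for the max-min problem. Taking
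$\lambda=1$ shows the same for estimating the optimal robust value.

\section{Final Remarks}

For Steiner tree, Steiner forest and minimum cut, choosing a first stage is no harder, up to a constant factor, than
finding a bad scenario. Our reduction needs all edges to inflate by the same factor within a scenario. Some such
assumption is necessary, since edge-dependent inflation makes robust Steiner forest hard to approximate within
$\Omega(\log^{1/2-\epsilon}n)$ already in the cardinality model~\cite{KKMS}.

We do not know whether robust multicut has an $O(\log n)$-approximation under a matroid, or whether survivable network
design has a splitting with constant parameters. It would also be useful to derandomize Algorithm~\ref{alg:maxmin}.

\end{document}
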